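\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\nonneg}{\ZZ_{\geq 0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\schub}{\mathfrak{S}}
\newcommand{\smod}{\mathcal{S}}
\newcommand{\catc}{\mathcal{C}}
\newcommand{\ualg}{\mathcal{U}}
\newcommand{\borel}{\mathfrak{b}}
\newcommand{\csa}{\mathfrak{h}}
\newcommand{\nil}{\mathfrak{n}}
\newcommand{\rad}{\mathfrak{m}}
\newcommand{\para}{\mathfrak{p}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\lmb}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\der}{\partial}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{Q}[lem]{Question}
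\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{A short proof of the presentation and the filtration criteria for Kra\'skiewicz-Pragacz modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Watanabe's theorem that the annihilator of the lowest weight vector of a Kra\'skiewicz-Pragacz module is generated by powers of root vectors. The proof follows the divided difference recursion for Schubert polynomials, and each step is an argument about $\sltwo$. The same step yields Watanabe's two characterizations of the modules filtered by Kra\'skiewicz-Pragacz modules.
\end{abstract}

\section{Introduction}
Positivity statements about Schur functions can often be explained by decomposing a representation of $\mathfrak{gl}_n$. For Schubert polynomials the corresponding objects are the \textit{KP modules} $\smod_w$ of Kra\'skiewicz and Pragacz (\cite{KP0}, \cite{KP}). They are cyclic modules over the Lie algebra $\borel$ of upper triangular matrices, with $\ch \smod_w=\schub_w$. A module filtered by them therefore has a Schubert-positive character.

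Watanabe \cite{W1} found defining relations for $\smod_w$ (Theorem \ref{main} below), and from them derived two criteria for such a filtration to exist (Theorem \ref{filtr} below). These results underlie his proof that products and plethysms of Schubert polynomials are Schubert-positive \cite{W2}. His proof of the presentation filters the presented module according to the transition formula, and checks the relations on each layer by a long case analysis based on six identities for $\mathfrak{sl}_3$. The criteria then require a study of $\Ext^1$ for two orderings of the weights, and a Cauchy formula for Laurent Schubert polynomials. Explicit Pieri filtrations later gave another route to one ingredient, the filtration of projective modules \cite[Remark 4.3]{W4}. We know of no other proof of the presentation.

In this paper we prove these theorems, in the same generality, from the recursion $\schub_w=\der_i\schub_{ws_i}$. The main observation is that if $i$ is the \textit{last} ascent of $w$, then the proposed relations are easily seen to be stable under the $i$-th lowering operator. The presented module thus carries an action of $\sltwo$, and counting its highest weight vectors bounds its character by $\der_i\schub_{ws_i}$. This proves the presentation. The equality case of the same bound reduces the vanishing of extensions to sorting a sequence of integers. Apart from textbook facts, the only result we quote is the character formula of Kra\'skiewicz and Pragacz, which is also the starting point of \cite{W1}.

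The method has its origin in the theory of Demazure modules. Joseph \cite{Jos} obtained their presentation by adjoining one lowering operator at a time, and Lemma \ref{bound} is an elementary form of the character computation for his functors. Magyar \cite{Mag} related KP modules to Demazure operators through Bott-Samelson varieties. Moving a Demazure functor from one argument of $\Ext$ to the other is a known technique (\cite{FKM}, \cite{CK}), and Section \ref{sec:ext} adapts it to $\der_i$. The final deduction of the criteria is the standard one for highest weight categories (\cite{CPS}, \cite[\S 3]{vdK}), as it is in \cite{W1}.

Sections \ref{sec:pre} and \ref{sec:kp} fix notation. The presentation is proved in Sections \ref{sec:pres} and \ref{sec:lemmas}. Sections \ref{sec:ext} and \ref{sec:proj} treat extensions and projectivity, and Section \ref{sec:filtr} gives the filtration criteria. We end with two questions.

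\section{Preliminaries}
\label{sec:pre}
Fix $n\geq 1$ and a field $K$ of characteristic zero. Write $[r]=\{1,\ldots,r\}$, let $\eps_1,\ldots,\eps_n$ be the standard basis of $\ZZ^n$, and put $\one=(1,\ldots,1)$, $\rho=(n-1,\ldots,1,0)$ and $|\lmb|=\sum_p\lmb_p$. The transposition $s_i=(i,i+1)$ acts on weights and on polynomials, and $\der_i=(1-s_i)/(x_i-x_{i+1})$. Inequalities between Laurent polynomials are meant coefficientwise.

Let $S_\infty^{(n)}$ be the set of finitely supported permutations $w$ of the positive integers with $w(n+1)<w(n+2)<\cdots$. The Lehmer code, given by $\code(w)_p=\#\{k>p : w(k)<w(p)\}$, is a bijection $S_\infty^{(n)}\to\nonneg^n$. Its inverse is written $\perm$. An \textit{ascent} of $w$ is an index $i\in[n-1]$ with $w(i)<w(i+1)$. If $\lmb=\code(w)$, this condition is equivalent to $\lmb_i\leq\lmb_{i+1}$, and in that case (see \cite{Mac})
\[
\code(ws_i)=s_i\lmb+\eps_i, \qquad \schub_w=\der_i\schub_{ws_i}.
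\]

Let $e_{pq}\in\mathfrak{gl}_n(K)$ be the matrix units, and let $\borel=\csa\oplus\nil$, with $\csa$ diagonal and $\nil$ strictly upper triangular. All modules are \textit{weight modules}: they are direct sums of finite-dimensional $\csa$-weight spaces $M_\mu$ with $\mu\in\ZZ^n$. We put $\ch M=\sum_\mu \dim M_\mu\, x^\mu$. The category of weight $\borel$-modules is $\catc$, and $K_\mu$ is its one-dimensional object of weight $\mu$.

Whenever an index $i\in[n-1]$ has been chosen, we write
\[
e=e_{i,i+1},\qquad f=e_{i+1,i},\qquad \para_i=\borel\oplus Kf .
\]
Note that $\ualg(\para_i)=K[f]\,\ualg(\borel)$ and $f\,\ualg(\borel)\subset\ualg(\borel)f+\ualg(\borel)$. We call a finite-dimensional $\borel$-module $X$ \textit{balanced} (for $i$) if
\[
e^k : X_{s_i\mu}\to X_\mu \quad\text{is bijective whenever } k=\mu_i-\mu_{i+1}>0 .
\]
We use two standard consequences of $\sltwo$-theory for a finite-dimensional $\para_i$-module $V$ (see \cite[\S 7, \S 21.2]{Hum}). First, $V$ is balanced. Second, the operator $\sigma=\exp(e)\exp(-f)\exp(e)$ maps $V_\mu$ onto $V_{s_i\mu}$ and satisfies $e_{pq}\sigma=\pm\sigma e_{s_i(p)s_i(q)}$ for $p<q$.

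\section{Kra\'skiewicz-Pragacz modules}
\label{sec:kp}
Let $u_1,\ldots,u_n$ be the standard basis of $K^n$. For $w\in S_\infty^{(n)}$ and $d\geq1$, the $d$-th column of the Rothe diagram of $w$ is
\[
D_d(w)=\{p : p<w^{-1}(d),\ w(p)>d\}\subset[n].
\]
Almost all columns are empty. The vector
\[
u_w=\bigotimes_d\ \bigwedge_{p\in D_d(w)}u_p\ \in\ \bigotimes_d \textstyle\bigwedge^{|D_d(w)|}K^n
\]
has weight $\code(w)$, and the \textit{KP module} is $\smod_w=\ualg(\borel)u_w$. This is the definition in \cite{W1}, with the tensor factors reordered. By construction, $\smod_w$ is a $\borel$-submodule of a finite-dimensional $\mathfrak{gl}_n$-module.

\begin{thm}[{\cite[Remark 1.6 and Theorem 4.1]{KP}; see also \cite{And}}]
\label{kp}
For $w\in S_\infty^{(n)}$ we have $\ch\smod_w=\schub_w$.
\end{thm}

Adding $\one$ to the code raises each of $w(1),\ldots,w(n)$ by one and inserts a column $[n]$ into the diagram. So for any $\lmb\in\ZZ^n$ the module $\smod_\lmb=\smod_{\perm(\lmb+k\one)}\otimes K_{-k\one}$ is independent of the choice of $k\gg0$. We put
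\[
\schub_\lmb=\ch\smod_\lmb,\qquad \nabla_\lmb=\smod_{\rho-\lmb}^*\otimes K_\rho .
\]
The module $\smod_\lmb$ is generated by its one-dimensional $\lmb$-weight space. Dually, $(\nabla_\lmb)_\lmb\cong K_\lmb$ is a submodule of $\nabla_\lmb$ contained in every nonzero submodule.

\section{The presentation of KP modules}
\label{sec:pres}
For $w\in S_\infty^{(n)}$ and $1\leq p<q\leq n$, let
\[
m_{pq}(w)=\#\{k>q : w(p)<w(k)<w(q)\}.
\]
Let $I_w\subset\ualg(\borel)$ be the left ideal generated by the elements
\[
h-\langle\code(w),h\rangle\quad(h\in\csa),\qquad e_{pq}^{\,m_{pq}(w)+1}\quad(1\leq p<q\leq n).
\]
Put $Q_w=\ualg(\borel)/I_w$, and let $y_w\in Q_w$ be the class of $1$. Each $e_{pq}$ is locally nilpotent on $Q_w$, since it is $\ad$-nilpotent and a power of it kills $y_w$. By the PBW theorem, $Q_w$ is therefore finite-dimensional.

Exactly $m_{pq}(w)$ columns of the diagram contain $q$ but not $p$. The element $e_{pq}$ kills the other factors of $u_w$, and $e_{pq}^2$ kills every factor. Hence $I_wu_w=0$, and $y_w\mapsto u_w$ defines a surjection $Q_w\to\smod_w$.

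\begin{thm}[{\cite[Theorem 4.1]{W1}}]
\label{main}
For every $w\in S_\infty^{(n)}$, the surjection $Q_w\to\smod_w$ is an isomorphism.
\end{thm}

We deduce this from two lemmas, whose proofs occupy the next section.

\begin{lem}
\label{step}
Let $i$ be an ascent of $w$.
\begin{enumerate}
\item[(1)] If $i$ is the last ascent, then the action of $\borel$ on $Q_w$ extends to an action of $\para_i$ with $fy_w=0$.
\item[(2)] Whenever such an extension exists, there is a morphism $\phi:Q_{ws_i}\to Q_w\otimes K_{\eps_i}$ whose image, viewed as a subspace of $Q_w$, generates $Q_w$ over $\para_i$.
\end{enumerate}
\end{lem}

\begin{lem}
\label{bound}
Let $V$ be a finite-dimensional $\para_i$-module, and let $M$ be a $\borel$-submodule of some finite-dimensional $\para_i$-module. Suppose that $\phi:M\to V\otimes K_{\eps_i}$ is a morphism whose image generates $V$ over $\para_i$. Then
\[
\ch V\leq\der_i\ch M .
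\]
If equality holds, the kernel and the cokernel of $\phi$ are balanced.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on the number of pairs $p<q\leq n$ with $w(p)<w(q)$. If there are none, then every $m_{pq}(w)$ is zero, so $\dim Q_w\leq 1$ and we are done. Otherwise let $i$ be the last ascent of $w$. By induction $Q_{ws_i}\cong\smod_{ws_i}$, which embeds in a finite-dimensional $\mathfrak{gl}_n$-module. The two lemmas and Theorem \ref{kp} give
\[
\ch Q_w\leq\der_i\ch\smod_{ws_i}=\der_i\schub_{ws_i}=\schub_w=\ch\smod_w .
\]
So the surjection is bijective.
\end{proof}

\section{Proofs of Lemmas \ref{step} and \ref{bound}}
\label{sec:lemmas}
\begin{proof}[Proof of Lemma \ref{step}]
Write $\lmb=\code(w)$ and $m_{pq}=m_{pq}(w)$.

(1) Let $P$ be the $\para_i$-module generated by a vector $y$ of weight $\lmb$ subject to $fy=0$. By the PBW theorem, $Q_w=P/R$, where $R$ is the $\borel$-submodule generated by the vectors $r_{pq}=e_{pq}^{m_{pq}+1}y$. It suffices to prove that $fr_{pq}\in R$ for all $p<q$. Since
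\[
[f,e_{pq}]=\delta_{pi}\,e_{i+1,q}-\delta_{q,i+1}\,e_{pi},
\]
we have $fr_{pq}=0$ unless $p=i$ or $q=i+1$. This leaves three cases.
\begin{itemize}
\item $(p,q)=(i,i+1)$. Here $m_{i,i+1}=\lmb_{i+1}-\lmb_i$, so $fr_{i,i+1}=0$ by the usual $\sltwo$ formula.

\item $p=i$ and $q>i+1$. Here $fr_{iq}=(m_{iq}+1)e_{iq}^{m_{iq}}e_{i+1,q}\,y$. As $i$ is the last ascent, $w(i+1)>w(q)$. Thus $m_{i+1,q}=0$ and $e_{i+1,q}\,y\in R$.

\item $p<i$ and $q=i+1$. Put $a=e_{pi}$, $b=e_{p,i+1}=[a,e]$ and $m=m_{p,i+1}$. The element $b$ commutes with $a$ and $e$, and $fr_{p,i+1}=-(m+1)b^ma\,y$. If $w(p)>w(i)$, then $m_{pi}=0$ and $ay\in R$.

If $w(p)<w(i)$, then $m=m_{pi}+m_{i,i+1}$ by the definition of these numbers. It follows that $a^{m+1}e^ky\in R$ for all $k\geq0$. Indeed, for $k>m_{i,i+1}$ we have $e^ky\in R$, while for $k\leq m_{i,i+1}$ we have $a^{m+1}e^k\in\ualg(\borel)a^{m+1-k}$ with $m+1-k>m_{pi}$. Now
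\[
(-1)^m(m+1)!\;b^ma=(\ad e)^m(a^{m+1})
\]
is a linear combination of the elements $e^{m-k}a^{m+1}e^k$. Hence $b^ma\,y\in R$.
\end{itemize}

(2) Put $w'=ws_i$. We show that $I_{w'}$ kills $\sigma y_w\otimes1\in Q_w\otimes K_{\eps_i}$. This vector has weight $s_i\lmb+\eps_i=\code(w')$, and $e\sigma y_w=\pm\sigma fy_w=0$. For a pair $p<q$ other than $(i,i+1)$ we have $s_i(p)<s_i(q)$ and
\[
m_{pq}(w')\geq m_{s_i(p)s_i(q)}(w).
\]
Indeed, if $k$ is counted on the right, then $s_i(k)$ is counted on the left. The only point to check is that $s_i(k)>q$. This follows from $k>s_i(q)$ unless $(s_i(q),k)=(i,i+1)$, which is excluded by $w(k)<w(s_i(q))$. Therefore
\[
e_{pq}^{m_{pq}(w')+1}\sigma y_w=\pm\sigma\, e_{s_i(p)s_i(q)}^{m_{pq}(w')+1}y_w=0 .
\]
So $y_{w'}\mapsto\sigma y_w\otimes1$ defines $\phi$. The $\para_i$-submodule generated by $\sigma y_w$ is stable under $\sigma^{-1}$, so it contains $y_w$.
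\end{proof}

\begin{proof}[Proof of Lemma \ref{bound}]
Put $V'=V\otimes K_{\eps_i}$. For each $\mu$ with $k=\mu_i-\mu_{i+1}>0$, consider the commutative diagram
\[
\begin{CD}
0 @>>> M_{s_i\mu} @>{e^k}>> M_\mu @>>> M[\mu] @>>> 0\\
@. @V{\phi}VV @V{\phi}VV @VVV @.\\
0 @>>> V'_{s_i\mu} @>{e^k}>> V'_\mu @>>> V'[\mu] @>>> 0,
\end{CD}
\]
in which $M[\mu]$ and $V'[\mu]$ denote the cokernels of $e^k$. The top row is exact because $M$ lies in a balanced module. In the bottom row, $e^k$ goes from $\sltwo$-weight $-k-1$ to $\sltwo$-weight $k-1$ in $V$. Looking at each irreducible summand of $V$, we see that this map is injective with image $(fV)_{\mu-\eps_i}$. So the bottom row is exact, and $V'[\mu]=(V/fV)_{\mu-\eps_i}$.

The hypothesis on $\phi$ gives $V=\phi(M)+fV$, so $M[\mu]\to V'[\mu]$ is surjective. The irreducible $(\csa+Ke+Kf)$-module of highest weight $\mu-\eps_i$ has character $\der_ix^\mu$, and it occurs $\dim V'[\mu]$ times in $V$. Since also $\der_ix^{s_i\mu}=-\der_ix^\mu$, we obtain
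\[
\ch V=\sum_{\mu_i>\mu_{i+1}}\dim V'[\mu]\;\der_ix^\mu
\ \leq\ \sum_{\mu_i>\mu_{i+1}}\dim M[\mu]\;\der_ix^\mu=\der_i\ch M .
\]
If equality holds, every map $M[\mu]\to V'[\mu]$ is bijective, and the snake lemma gives the last assertion.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Vanishing of extensions}
\label{sec:ext}
From now on $\Ext$ is taken in $\catc$. The following theorem corresponds to \cite[Corollary 7.6]{W1}; see Remark \ref{compare} for the comparison.

\begin{thm}
\label{ext}
For $\lmb,\mu\in\ZZ^n$, the space $\Ext^k(\smod_\lmb,\nabla_\mu)$ is one-dimensional if $k=0$ and $\lmb=\mu$, and is zero otherwise.
\end{thm}

For a finite-dimensional module $X$, let $H_\bullet(X)$ be the $\rho$-weight space of the Lie algebra homology $H_\bullet(\nil,X)$. It is the homology of the complex $(\bigwedge^\bullet\nil\otimes X)_\rho$. The standard projective resolution $\ualg(\borel)\otimes_{\ualg(\csa)}(\bigwedge^\bullet\nil\otimes X)$ of $X$ gives
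\begin{equation}
\label{homology}
\Ext^k(X,\nabla_\mu)\cong H_k(X\otimes\smod_{\rho-\mu})^* .
\end{equation}

\begin{lem}
\label{swap}
Let $Y$ be a finite-dimensional $\para_i$-module.
\begin{enumerate}
\item[(1)] If $X$ is balanced, then $H_\bullet(X\otimes Y)=0$.
\item[(2)] If $\lmb_i\leq\lmb_{i+1}$, then $\smod_\lmb$ is a $\para_i$-module, and
\[
H_\bullet(\smod_{s_i\lmb+\eps_i}\otimes Y)\cong H_\bullet(\smod_\lmb\otimes K_{\eps_i}\otimes Y).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) Split $X$ into Jordan strings for $e$ consisting of weight vectors. Since $X$ is balanced, the $\sltwo$-weights on each string are symmetric about $0$. So the action of $\csa+Ke$ on $X$ extends to $\csa+Ke+Kf$. Let $\rad$ be the ideal of $\para_i$ spanned by the $e_{pq}$ with $p<q$ and $(p,q)\neq(i,i+1)$. Each term of the complex $C=\bigwedge^\bullet\rad\otimes X\otimes Y$ is then a finite-dimensional $(\csa+Ke+Kf)$-module, hence balanced. As $\rho_i-\rho_{i+1}=1$, the chain map $e:C_{s_i\rho}\to C_\rho$ is bijective. Since $\nil=Ke\oplus\rad$, its mapping cone is $(\bigwedge^\bullet\nil\otimes X\otimes Y)_\rho$, which is therefore acyclic.

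(2) Each $K_{k\one}$ is a $\mathfrak{gl}_n$-module, so we may assume that $\lmb=\code(w)$. Every column of the diagram of $w$ that contains $i$ also contains $i+1$. Thus $fu_w=0$, and $\smod_w$ is stable under $f$. Theorem \ref{main} and Lemma \ref{step}(2) now give a morphism $\phi:\smod_{ws_i}\to\smod_w\otimes K_{\eps_i}$ to which Lemma \ref{bound} applies. Equality holds there by Theorem \ref{kp}, so the kernel and cokernel of $\phi$ are balanced. By (1) and the long exact sequences, $\phi\otimes\mathrm{id}_Y$ induces an isomorphism on $H_\bullet$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Put $\nu=\rho-\mu$ and $\delta=\lmb+\nu-\rho$. By \eqref{homology}, we must show that $H_\bullet(\smod_\lmb\otimes\smod_\nu)$ is $K$ in degree $0$ if $\delta=0$, and vanishes otherwise. This statement is symmetric in $\lmb$ and $\nu$. We use induction on the number of pairs $p<q$ with $\delta_p<\delta_q$.

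Suppose that $\delta$ is weakly decreasing. Every weight of $\bigwedge^\bullet\nil\otimes\smod_\lmb\otimes\smod_\nu$ is $\lmb+\nu$ plus a sum of positive roots. If $\rho$ is such a weight, then $|\delta|=0$ and $\delta_1\leq0$, which forces $\delta=0$. In that case the $\rho$-weight space is a line in degree $0$, as required.

Otherwise choose $i$ with $\delta_i<\delta_{i+1}$. Then $\lmb_i+\nu_i\leq\lmb_{i+1}+\nu_{i+1}$, so by symmetry we may assume $\lmb_i\leq\lmb_{i+1}$. If also $\nu_i\leq\nu_{i+1}$, then both factors are $\para_i$-modules, and the homology vanishes by Lemma \ref{swap}(1). If $\nu_i>\nu_{i+1}$, then $\nu=s_i\kappa+\eps_i$ with $\kappa_i\leq\kappa_{i+1}$. Two applications of Lemma \ref{swap}(2) give
\[
H_\bullet(\smod_\lmb\otimes\smod_\nu)\cong H_\bullet(\smod_\lmb\otimes K_{\eps_i}\otimes\smod_\kappa)\cong H_\bullet(\smod_{s_i\lmb+\eps_i}\otimes\smod_\kappa).
\]
For the new pair we have $(s_i\lmb+\eps_i)+\kappa-\rho=s_i\delta\neq0$, so the last group vanishes by induction.
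\end{proof}

\section{Projectivity}
\label{sec:proj}
We use the ordering of \cite[\S 6]{W1}. For $\lmb=\code(w)$ and $\mu=\code(v)$, it is defined by
\[
\mu\leq\lmb\iff|\mu|=|\lmb|\ \text{ and }\ w^{-1}\leq v^{-1}\text{ lexicographically}.
\]
This relation is unchanged when $\one$ is added to both weights, and so it extends to $\ZZ^n$. Weights with the same sum are linearly ordered. We have $w^{-1}(d)=n+d$ for $d\leq\min_p\lmb_p$, while the next value of $w^{-1}$ is at most $n$. Hence $\mu\leq\lmb$ implies $\min_p\mu_p\geq\min_p\lmb_p$, and only finitely many weights lie below $\lmb$.

Let $\catc_{\leq\lmb}$ and $\catc_{<\lmb}$ be the categories of modules with all weights $\leq\lmb$ and $<\lmb$, respectively. Their objects are finite-dimensional. They are closed under extensions, so $\Ext^1$ in them is the same as in $\catc$.

\begin{lem}
\label{weights}
The modules $\smod_\lmb$ and $\nabla_\lmb$ belong to $\catc_{\leq\lmb}$.
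\end{lem}
\begin{proof}
We may assume that $\lmb=\code(w)$. Write $D_d=D_d(w)$ and $r_d=\min\{n,w^{-1}(d)-1\}$. Then $\smod_w$ is contained in $T_w=\bigotimes_d\bigwedge^{|D_d|}K^{r_d}$. The weights of $T_w$ are the sums $\mu=\sum_d\sum_{q\in J_d}\eps_q$, where $J_d\subset[r_d]$ and $|J_d|=|D_d|$.

Suppose that such a weight $\mu=\code(v)$ satisfies $\mu>\lmb$. Let $c$ be minimal with $v^{-1}(c)\neq w^{-1}(c)$, so that $p=v^{-1}(c)<w^{-1}(c)$. Put $A=\{q\in[n] : v(q)\leq c\}$. For $d\leq c$, any $q\in[r_d]\smallsetminus D_d$ has $w(q)<c$ and therefore lies in $A$. Thus $J_d\smallsetminus A\subset D_d\smallsetminus A$, and so $|J_d\cap A|\geq|D_d\cap A|$. Also, $D_d(v)$ equals $D_d$ for $d<c$ and is disjoint from $A$ for $d\geq c$. Hence
\[
\sum_{d<c}|D_d\cap A|=\sum_{q\in A}\mu_q=\sum_d|J_d\cap A|\geq\sum_{d\leq c}|D_d\cap A| .
\]
But $w(p)>c$, so $p\in D_c\cap A$, a contradiction. Thus $T_w\in\catc_{\leq\lmb}$.

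For $\nabla_\lmb$, choose $N\geq n$ such that $w$ fixes all integers above $N$. Define $\bar w\in S_\infty^{(n)}$ by $\bar w(q)=N+1-w(q)$ for $q\leq n$. For $d\leq N$, the column $N+1-d$ of $\bar w$ is $[r_d]\smallsetminus D_d$, and its bound is again $r_d$. Each $q\in[n]$ lies in exactly $N-q$ of the sets $[r_1],\ldots,[r_N]$. Put $\tau=\rho+(N-n)\one$. Taking complements, we see that $\code(\bar w)=\tau-\lmb$, and that the weights of $T_{\bar w}$ are the $\tau-\mu$ with $\mu$ a weight of $T_w$. So every weight of $\nabla_\lmb=\smod_{\bar w}^*\otimes K_\tau$ is a weight of $T_w$.
\end{proof}

The modules $T_w$ are taken from \cite[\S 6]{W1}, and the duality between them appears in \cite[\S 4]{W3}.

\begin{prop}[{\cite[Proposition 6.4]{W1}}]
\label{proj}
In $\catc_{\leq\lmb}$, the module $\smod_\lmb$ is projective and $\nabla_\lmb$ is injective. For $X\in\catc_{\leq\lmb}$ we have $\Hom(\smod_\lmb,X)\cong X_\lmb$ and $\Hom(X,\nabla_\lmb)\cong (X_\lmb)^*$.
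\end{prop}
\begin{proof}
Let $\mu\leq\lmb$, and let $R$ be the kernel of $\smod_\mu\to K_\mu$. By Lemma \ref{weights}, $\lmb$ is a weight of neither $\nabla_\mu/K_\mu$ nor $R$. Hence $\Hom(\smod_\lmb,\nabla_\mu/K_\mu)=0$ and $\Hom(R,\nabla_\lmb)=0$. Theorem \ref{ext} and the long exact sequences give $\Ext^1(\smod_\lmb,K_\mu)=0$ and $\Ext^1(K_\mu,\nabla_\lmb)=0$, which proves the first assertion. The two restriction maps to $\lmb$-weight spaces are bijective for $X=K_\mu$, and so by exactness for all $X$.
\end{proof}

\section{Criteria for KP filtrations}
\label{sec:filtr}
\begin{thm}[{\cite[Theorems 8.1 and 8.2]{W1}}]
\label{filtr}
Let $\lmb\in\ZZ^n$ and $M\in\catc_{\leq\lmb}$. Then
\begin{equation}
\label{ineq}
\ch M\leq\sum_{\mu\leq\lmb}\dim\Hom(M,\nabla_\mu)\,\schub_\mu ,
\end{equation}
and the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $M$ has a filtration with subquotients of the form $\smod_\mu$, $\mu\leq\lmb$;
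\item[(b)] $\Ext^1(M,\nabla_\mu)=0$ for all $\mu\leq\lmb$;
\item[(c)] equality holds in \eqref{ineq}.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{ext} shows that (a) implies (b) and (c). For the rest we use induction on the number of weights below $\lmb$. Let $M'$ be the submodule generated by $M_\lmb$, and put $M''=M/M'\in\catc_{<\lmb}$. If $\lmb$ is minimal, then $M''=0$. By Proposition \ref{proj} there is an exact sequence
\[
0\to L\to\smod_\lmb^{\oplus t}\to M'\to0,\qquad t=\dim M_\lmb=\dim\Hom(M,\nabla_\lmb),
\]
with $L\in\catc_{<\lmb}$. For $\mu<\lmb$ we have $\Hom(\smod_\lmb,\nabla_\mu)=0$, so $\Hom(M',\nabla_\mu)=0$. Consequently $\Hom(M'',\nabla_\mu)=\Hom(M,\nabla_\mu)$, and $\Ext^1(M'',\nabla_\mu)$ embeds in $\Ext^1(M,\nabla_\mu)$.

Since $\ch M=t\,\schub_\lmb-\ch L+\ch M''$, the inequality \eqref{ineq} follows by induction. Equality forces $L=0$ and equality for $M''$, so (c) implies (a).

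Now assume (b). By induction $M''$ satisfies (a), so $\Ext^2(M'',\nabla_\mu)=0$ by Theorem \ref{ext}. For $\mu<\lmb$ it follows that $\Ext^1(M',\nabla_\mu)=0$, and then that $\Hom(L,\nabla_\mu)=0$. If $L$ were nonzero, it would have a quotient $K_\mu\subset\nabla_\mu$ with $\mu<\lmb$. So $L=0$, and (a) holds.
\end{proof}

\begin{rem}
\label{compare}
In \cite{W1}, higher extensions are computed in $\catc_{\leq\lmb}$. They agree with ours, as follows. This category has enough projectives, namely the direct sums of the largest quotients of the modules $\ualg(\borel)\otimes_{\ualg(\csa)}K_\mu$ that lie in it. A projective $P$ satisfies (b), hence (a), so $\Ext^k(P,\nabla_\mu)=0$ for all $k\geq1$. Using $0\to K_\mu\to\nabla_\mu\to\nabla_\mu/K_\mu\to0$ and induction on $k$, starting from $k=1$, we get $\Ext^k(P,X)=0$ for all $X\in\catc_{\leq\lmb}$ and $k\geq1$. Projective resolutions in $\catc_{\leq\lmb}$ therefore compute $\Ext$ in $\catc$. This recovers \cite[Lemma 7.1 and Corollary 7.6]{W1}.
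\end{rem}

\section{Questions}
Our induction bounds $Q_w$ from above, while the matching lower bound is Theorem \ref{kp}.
\begin{Q}
Can the same induction be made to prove Theorem \ref{kp} as well?
\end{Q}

Watanabe \cite{W2} proved that $\smod_\lmb\otimes\smod_\mu$ is filtered by KP modules. By \eqref{homology} and Theorem \ref{filtr}, this is equivalent to the vanishing of $H_1(\smod_\lmb\otimes\smod_\mu\otimes\smod_\nu)$ for all $\nu$.
\begin{Q}
Does the sorting argument of Section \ref{sec:ext} extend to three factors?
\end{Q}

\end{document}
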